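\documentclass[a4paper,10pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\fl}[1]{\lfloor #1\rfloor_n}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An elementary proof of the diffusion approximation for limit order book models}
\author{Claude}
\date{Autonomous unpublished manuscript}

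\begin{abstract}
This paper gives a short proof of the theorem of Horst and Kreher that a sequence of state dependent limit order book models is relatively compact after localization, and that its limit points solve an infinite dimensional SDE. The proof passes to the limit in the real-valued coordinates of the state and only then constructs the driving Brownian motions, each as a finite sum of It\^o integrals. It uses no limit theorem for stochastic integrals and no theory of infinite dimensional martingales. Three of the original hypotheses are dropped or weakened.
\end{abstract}

\subjclass[2010]{60F17, 91G80}
\keywords{Diffusion limit, martingale method, tightness, limit order book}

\maketitle

\section{Motivation and setup}

A limit order book (LOB) lists, price by price, the orders that are waiting to be matched. It changes with every submission and cancellation, and a scaling limit replaces this event-by-event description with a differential equation for prices and volumes. Horst and Kreher \cite{HK} showed that in a one-sided book with state dependent order flow the price and the cumulated volumes are jointly approximated by an infinite dimensional diffusion. In this paper we derive their main theorem from classical facts about real-valued processes.

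Laws of large numbers for the full book were obtained in \cite{HP,HK1}, and the fluctuations around them were studied in \cite{HK2}. Diffusive volumes appear in \cite{CL} for the top of the book and in \cite{BHQ,HKN} for the whole book. In the model of \cite{HK} the drift and the covariance of the volumes may depend on the price and on the entire volume profile below it. Kreher and Milbradt \cite{KM} later developed the method of \cite{HK} further to allow for price jumps, with a fluid limit for the volumes. We know of no proof of the theorem of \cite{HK} other than the original one.

\subsection{The LOB dynamics}

We recall the model of \cite{HK}, with time horizon $T>0$. The $n$-th model has a tick size $\Delta x$, an order impact $\Delta v$, a time step $\Delta t$, and a parameter $\Delta p$ for the frequency of price changes. These positive numbers depend on $n$ and tend to zero. We write
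\[T_n:=\lfloor T/\Delta t\rfloor,\qquad t_k:=k\Delta t,\qquad \fl{y}:=\Delta x\lfloor y/\Delta x\rfloor .\]
The events are triples $(\phi^{(n)}_k,\omega^{(n)}_k,\pi^{(n)}_k)$, $1\le k\le T_n$, adapted to a filtration $(\F^{(n)}_k)$ and taking values in $\{A,B,C\}\times[-M,M]\times\R_+$ for a fixed $M>0$. An event of type $A$ lowers the best bid price $B^{(n)}$ by one tick, and one of type $B$ raises it. An event of type $C$ adds $\omega^{(n)}_k\Delta v/\Delta x$ to the volume density $v^{(n)}$ on the tick containing $\pi^{(n)}_k$. The initial price $B_0^{(n)}\in\Delta x\,\N$ and the initial density, a step function on the grid, are deterministic.

The state is $S^{(n)}_k:=(B^{(n)}_k,V^{(n)}_k)$, where $V^{(n)}_k(x):=\Delta x\sum_{0\le j\le x/\Delta x}v_k^{(n)}(j\Delta x)$ is the cumulated volume. Its increments are thus
\begin{equation}\label{dyn}
\delta B^{(n)}_k=\Delta x\,(\1_B-\1_A)(\phi^{(n)}_k),\qquad
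\delta V^{(n)}_k=\Delta v\,\1_C(\phi^{(n)}_k)\,\omega^{(n)}_k\,\1_{[\fl{\pi^{(n)}_k},\infty)}.
\end{equation}
For $t\in[0,T]$ let $S^{(n)}(t):=S^{(n)}_{\lfloor t/\Delta t\rfloor}$. For $m\in\N$ the localized state process is given by
\[\tau^{(n)}_m:=\inf\{t:B^{(n)}(t)\ge m\}\wedge T,\qquad
S^{(n),m}(t):=\left(B^{(n)}(t\wedge\tau^{(n)}_m),\ V^{(n)}(t\wedge\tau^{(n)}_m)\1_{[0,m]}\right).\]

\subsection{Preview of the main result}

Theorem 5.3 of \cite{HK}, which is Theorem \ref{main} below, states that $(S^{(n),m})_{n\in\N}$ is relatively compact and that every limit point solves an SDE until its price reaches $m$. The volatility of the volume in this SDE is the Cholesky factor of an infinite covariance matrix.

The original proof first writes each discrete model as an SDE. To do so it decorrelates the volume increments with the help of auxiliary random signs. It then shows that the discrete Cholesky factors and their inverses converge uniformly in the state, that the discrete noise is uniformly tight and converges to a cylindrical Brownian motion, and that the integrands range in a compact set. The conclusion comes from the theory of Kurtz and Protter \cite{KP} on the convergence of infinite dimensional SDEs, together with the continuity of the hitting time.

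We follow instead the martingale method of Stroock and Varadhan \cite[Chapter 11]{SV}; see also \cite[Section 7.4]{EK}. In infinite dimensions this method usually relies on tightness criteria for Hilbert space valued martingales \cite{JM,MN}, on limit theorems for martingale problems such as those in \cite{Criens}, and on a representation theorem for Hilbert space valued martingales \cite[Section 8.2]{DZ}. The following observations let us do without these results as well.

\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item Every volume increment is a multiple of some $\1_{[y,\infty)}$. On $[0,m]$ the basis expansions of these functions converge uniformly in $y$, by Dini's theorem. Convergence of the real coordinates of the state therefore implies convergence in norm.
\item If we keep all coordinates of the volume, including those outside $[0,m]$, then the limiting volatility matrix is triangular with positive diagonal. It is inverted by finite sums, and only along the limiting path, so no uniform estimates are required.
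\item The times $\tau^{(n)}_m$ need not converge to the hitting time of the limit. The SDE holds up to their limit, and that limit cannot precede the hitting time.
\end{enumerate}

The model, the coefficients and the moment formulas are those of \cite{HK}. So are the statement of Lemma \ref{dini} and the use of linear independence in Lemma \ref{coeff}, both of which we prove here. Obtaining compactness from finitely many coordinates and a small tail is a classical device, and recovering Brownian motions from martingales goes back to Doob; see \cite[Theorem 3.4.2]{KS}. Our contribution is to combine these ideas into a short proof.

\subsection{Structure of the paper}

Sections \ref{price} and \ref{volume} contain the assumptions on prices and volumes and introduce the limiting coefficients. In Section \ref{coord} we establish three estimates for the coordinates of the state. The main theorem is stated and proved in Section \ref{result}. The appendix records the textbook results that we use.

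\subsection{Notation}

Let $E:=\R\times L^2(\R_+)$ with norm $\|(b,v)\|_E:=|b|+\|v\|_{L^2}$, and let $E_{loc}:=\R\times L^2_{loc}(\R_+)$. For $s=(b,v)$ and $\tilde s=(\tilde b,\tilde v)$ in $E_{loc}$ we put $\Pi_ms:=(b,v\1_{[0,m]})$ and
\[\Lambda(s,\tilde s):=\big(1+|b|+|\tilde b|\big)\big(1+\|v\1_{[0,b\vee\tilde b]}\|_{L^2}+\|\tilde v\1_{[0,b\vee\tilde b]}\|_{L^2}\big)\big(|b-\tilde b|+\|(v-\tilde v)\1_{[0,b\vee\tilde b]}\|_{L^2}\big).\]
We only use that $\Lambda$ is finite and that
\begin{equation}\label{Lambda}
\Lambda(s,\Pi_ms)=0\ \text{ if } b\le m,\qquad \Lambda(s_n,s)\to0\ \text{ if } s_n\to s \text{ in } E.
\end{equation}
Conditional probability, expectation and covariance given $\F^{(n)}_k$ are denoted by $\p_k$, $\E_k$ and $\Cov_k$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$. They stand for deterministic bounds that hold almost surely and uniformly in $k\le T_n$. The level $m\in\N$ is arbitrary and fixed throughout.

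\section{Increments of the price process}\label{price}

In this section we state the conditions on the price, which are taken from Assumptions 2.1, 2.2 and 2.5 of \cite{HK}.

\begin{ass}\label{prob}
There are functions $p^{(n)}:E_{loc}\to\R$ and $r^{(n)}:E_{loc}\to\R_+$, with $r^{(n)}(s)^2=\Delta x\,p^{(n)}(s)$ whenever $b=0$, such that almost surely
\begin{align*}
\p_{k-1}(\phi^{(n)}_k=B)+\p_{k-1}(\phi^{(n)}_k=A)&=\Delta p\; r^{(n)}(S^{(n)}_{k-1})^2,\\
\p_{k-1}(\phi^{(n)}_k=B)-\p_{k-1}(\phi^{(n)}_k=A)&=\Delta p\,\Delta x\; p^{(n)}(S^{(n)}_{k-1}).
\end{align*}
\end{ass}

\begin{ass}\label{scaling}
The scaling parameters are linked by $\Delta t=\Delta p\,(\Delta x)^2=(\Delta v)^2$.
\end{ass}

At price zero an event of type $A$ has probability zero, so $B^{(n)}\ge0$. Moreover, \eqref{dyn} gives
\begin{equation}\label{Bmom}
\E_{k-1}\,\delta B^{(n)}_k=\Delta t\;p^{(n)}(S^{(n)}_{k-1}),\qquad \E_{k-1}\big(\delta B^{(n)}_k\big)^2=\Delta t\;r^{(n)}(S^{(n)}_{k-1})^2.
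\end{equation}
The next assumption concerns the limits of these moments.

\begin{ass}\label{pr}
There are functions $p:E_{loc}\to\R$, $r:E_{loc}\to\R_+$ and a constant $L$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item $|p(s)|+r(s)\le L(1+|b|)$, and $p^{(n)}\to p$ and $r^{(n)}\to r$ uniformly on $\{b\le l\}$ for every $l\in\N$;
\item $|p^{(n)}(s)-p^{(n)}(\tilde s)|\vee|r^{(n)}(s)-r^{(n)}(\tilde s)|\le L\Lambda(s,\tilde s)$ for all $n,s,\tilde s$.
\end{enumerate}
\end{ass}

\section{Increments of the volume process}\label{volume}

The conditions on placements and cancellations are taken from Assumptions 3.1--3.3 of \cite{HK}.

\begin{ass}\label{density}
There are measurable functions $g^{(n)}\ge0$ and $h^{(n)}$ on $E_{loc}\times\R_+$ such that for all Borel sets $D\subset\R_+$, almost surely,
\begin{align*}
\E_{k-1}\left[(\omega^{(n)}_k)^2\,\1_C(\phi^{(n)}_k)\1_D(\pi^{(n)}_k)\right]&=\int_Dg^{(n)}(S^{(n)}_{k-1};y)\,dy,\\
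\E_{k-1}\left[\omega^{(n)}_k\,\1_C(\phi^{(n)}_k)\1_D(\pi^{(n)}_k)\right]&=\Delta v\int_Dh^{(n)}(S^{(n)}_{k-1};y)\,dy.
\end{align*}
\end{ass}

We abbreviate $g^{(n)}(s;\cdot)$ by $g^{(n)}(s)$, and similarly for other functions. The choice $D=\R_+$ shows that
\begin{equation}\label{mass}
\|g^{(n)}(S^{(n)}_{k-1})\|_{L^1}\le M^2\quad\text{a.s.},\qquad 1\le k\le T_n.
\end{equation}

\begin{ass}\label{gh}
There are measurable functions $g>0$ and $h$ on $E_{loc}\times\R_+$ and a constant $L$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item $\sup_s\|h(s)\|_{L^2}<\infty$ and $\sup_s\big(\|g^{(n)}(s)-g(s)\|_{L^1}+\|h^{(n)}(s)-h(s)\|_{L^2}\big)\to0$;
\item $\|g^{(n)}(s)-g^{(n)}(\tilde s)\|_{L^1}\vee\|h^{(n)}(s)-h^{(n)}(\tilde s)\|_{L^2}\le L\Lambda(s,\tilde s)$ for all $n,s,\tilde s$.
\end{enumerate}
\end{ass}

After discarding finitely many $n$ we may assume that $\Delta x\le1$, $T_n\ge1$ and $H:=\sup_{n,s}\|h^{(n)}(s)\|_{L^2}<\infty$.

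\subsection{Basis functions}

Let $(f_i)_{i\in\N}$ be any orthonormal basis of $L^2(\R_+)$ in which each function vanishes outside some interval $[l,l+1]$, $l\in\N_0$. The Haar basis used in \cite{HK} is of this kind. Let $\I_m$ be the set of indices $i$ for which $f_i$ vanishes outside $[0,m]$, so that $(f_i)_{i\in\I_m}$ is an orthonormal basis of $L^2([0,m])$.

The functions $F_i(y):=\int_y^\infty f_i(x)\,dx$ are continuous and have compact support. By the Cauchy--Schwarz inequality and \eqref{dyn},
\begin{equation}\label{F}
|F_i|\le1,\qquad |F_i(\fl y)-F_i(y)|\le\sqrt{\Delta x},\qquad
\langle\delta V^{(n)}_k,f_i\rangle=\Delta v\,\1_C(\phi^{(n)}_k)\,\omega^{(n)}_kF_i(\fl{\pi^{(n)}_k}).
\end{equation}
Assumptions \ref{scaling} and \ref{density} therefore give
\begin{equation}\label{Vmom}
\begin{split}
\E_{k-1}\langle\delta V^{(n)}_k,f_i\rangle&=\Delta t\int_0^\infty h^{(n)}(S^{(n)}_{k-1};y)\,F_i(\fl y)\,dy,\\
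\E_{k-1}\left[\langle\delta V^{(n)}_k,f_i\rangle\langle\delta V^{(n)}_k,f_j\rangle\right]&=\Delta t\int_0^\infty g^{(n)}(S^{(n)}_{k-1};y)\,F_i(\fl y)F_j(\fl y)\,dy.
\end{split}
\end{equation}

The following lemma will reduce compactness to a statement about single coordinates.

\begin{lem}\label{dini}
As $J\to\infty$, we have $\gamma_J:=\sup_{y\ge0}\sum_{i\in\I_m,\,i>J}F_i(y)^2\to0$.
\end{lem}

\begin{proof}
Parseval's identity gives $\sum_{i\in\I_m}F_i(y)^2=(m-y)^+$. The terms are non-negative and continuous, and the sum is continuous. By Dini's theorem the series converges uniformly on $[0,m]$, and it vanishes elsewhere.
\end{proof}

\subsection{Drift, covariance and volatility functions}

For $s\in E_{loc}$ and $i,j\in\N$ we set
\[\mu(s;x):=\int_0^xh(s;y)\,dy,\qquad \mu_i(s):=\int_0^\infty h(s;y)F_i(y)\,dy,\qquad a_{ij}(s):=\int_0^\infty g(s;y)F_i(y)F_j(y)\,dy.\]
By Fubini's theorem $\mu_i(s)=\langle\mu(s),f_i\rangle$. The last integral exists because \eqref{mass} with $k=1$ and Assumption \ref{gh} imply $g(s)\in L^1$ for every $s$. We reserve the index $0$ for the price and put
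\[\mu_0:=p,\qquad a_{00}:=r^2,\qquad a_{0i}:=a_{i0}:=0\quad(i\in\N).\]

\begin{lem}\label{coeff}
The functions $\mu_i$ and $a_{ij}$, $i,j\in\N_0$, are continuous on $E$, and they take the same values at $s$ and $\Pi_ms$ if $b\le m$. Each matrix $(a_{ij}(s))_{1\le i,j\le J}$ is positive definite.
\end{lem}

\begin{proof}
The bounds in Assumptions \ref{pr}(ii) and \ref{gh}(ii) pass to the limits $p,r,g,h$, so the first claim follows from \eqref{Lambda}. If $\sum_{i,j}c_ic_ja_{ij}(s)=\int g(s)(\sum_ic_iF_i)^2$ is zero, then $\sum_ic_iF_i\equiv0$ because $g>0$. Differentiation gives $\sum_ic_if_i=0$ almost everywhere, and hence $c=0$.
\end{proof}

Consequently $a(s):=(a_{ij}(s))_{i,j\in\N}$ has a Cholesky factor $d(s)$. This is the lower triangular matrix with positive diagonal given by
\[d_{ij}=\frac1{d_{jj}}\Big(a_{ij}-\sum_{l=1}^{j-1}d_{il}d_{jl}\Big)\quad(j<i),\qquad d_{ii}=\Big(a_{ii}-\sum_{l=1}^{i-1}d_{il}^2\Big)^{1/2}.\]
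These are the functions $d_{ij}$ of \cite{HK}, where the same recursion is applied to the correlation matrix and the $i$-th row is then multiplied by $\sqrt{a_{ii}}$. Let $\alpha(s)$ be the lower triangular inverse of $d(s)$. The entries of $d$ and $\alpha$ are continuous on $E$, and
\begin{equation}\label{inverse}
d\,\alpha=\mathrm{Id},\qquad \alpha\,a\,\alpha^\top=\mathrm{Id},
\end{equation}
where every entry of the products is a finite sum.

\section{The state dynamics in coordinates}\label{coord}

In this section the assumptions of Sections \ref{price} and \ref{volume} are in force. We study the real-valued processes
\[X^{(n)}_0(t):=B^{(n)}(t\wedge\tau^{(n)}_m)-B^{(n)}_0,\qquad X^{(n)}_i(t):=\big\langle V^{(n)}(t\wedge\tau^{(n)}_m)-V^{(n)}_0,f_i\big\rangle\quad(i\in\N).\]
Note that $i$ is not restricted to $\I_m$. Suppressing $n$, we write their increments as
\[\xi_{k,0}=\chi_k\,\delta B^{(n)}_k,\qquad \xi_{k,i}=\chi_k\langle\delta V^{(n)}_k,f_i\rangle,\qquad\text{where }\ \chi_k:=\1_{\{t_{k-1}<\tau^{(n)}_m\}}\]
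is $\F^{(n)}_{k-1}$-measurable. For $i,j\in\N_0$ let
\[N^{(n)}_i(t):=X^{(n)}_i(t)-\sum_{k\le t/\Delta t}\E_{k-1}\xi_{k,i},\qquad Q^{(n)}_{ij}(t):=\sum_{k\le t/\Delta t}\Cov_{k-1}(\xi_{k,i},\xi_{k,j}).\]
Then $N^{(n)}_i$ and $N^{(n)}_iN^{(n)}_j-Q^{(n)}_{ij}$ are martingales for the filtration $(\F^{(n)}_{\lfloor t/\Delta t\rfloor})$.

\subsection{Convergence of the conditional moments}

We first compare the moments of one step with the limiting coefficients.

\begin{lem}\label{moments}
For fixed $i,j\in\N_0$ we have $\xi_{k,i}=o(1)$ and
\begin{align*}
\E_{k-1}\xi_{k,i}&=\Delta t\left[\chi_k\,\mu_i\big(S^{(n),m}(t_{k-1})\big)+o(1)\right]=O(\Delta t),\\
\Cov_{k-1}(\xi_{k,i},\xi_{k,j})&=\Delta t\left[\chi_k\,a_{ij}\big(S^{(n),m}(t_{k-1})\big)+o(1)\right]=O(\Delta t).
\end{align*}
\end{lem}

\begin{proof}
Clearly $|\xi_{k,i}|\le\Delta x\vee M\Delta v$. We may assume $\chi_k=1$. Then $s:=S^{(n)}_{k-1}$ satisfies $0\le b<m$ and $S^{(n),m}(t_{k-1})=\Pi_ms$, so by Lemma \ref{coeff} we may evaluate $\mu_i$ and $a_{ij}$ at $s$. It suffices to treat first moments and uncentred second moments, since centring then contributes only $O((\Delta t)^2)$.

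For $i=j=0$ the claims follow from \eqref{Bmom} and Assumption \ref{pr}(i). For $i\ge1$ we have $\xi_{k,0}\xi_{k,i}=0$, as no event changes both price and volume. For $i,j\ge1$ we use \eqref{Vmom}. Since $F_i(\fl\cdot)\to F_i$ in $L^2$, Assumption \ref{gh}(i) shows that the first integral there is $\mu_i(s)+o(1)=O(1)$. By \eqref{mass} and \eqref{F} the second integral is bounded by $M^2$ and differs from $a_{ij}(s)$ by at most $2M^2\sqrt{\Delta x}+\|g^{(n)}(s)-g(s)\|_{L^1}=o(1)$.
\end{proof}

\subsection{Tightness of the coordinates}

One fourth moment estimate yields both tightness and the uniform integrability needed later.

\begin{lem}\label{tight}
For each $i\in\N_0$ the sequence $(X^{(n)}_i)_n$ is tight in $\D([0,T];\R)$ and its limit points are continuous. Moreover, $\limsup_n\E[N^{(n)}_i(t)^4]<\infty$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
By Lemma \ref{moments} there are $K<\infty$ and $\eps_n\to0$ such that, for large $n$, the increments $\zeta_k$ of $N:=N^{(n)}_i$ satisfy $|\zeta_k|\le\eps_n$ and $\E_{k-1}\zeta_k^2\le K\Delta t$. For every real $x$,
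\[(x+\zeta_k)^4\le x^4+4x^3\zeta_k+(8x^2+3\eps_n^2)\zeta_k^2.\]
Let $u\le t$ and $\ell:=t-u+\Delta t$. There are at most $\ell/\Delta t$ steps in $(u,t]$. At each of them we apply the inequality with $x$ equal to the sum of the preceding increments in $(u,t]$, so that $\E[x^3\zeta_k]=0$ and $\E[x^2]\le K\ell$. Taking expectations and summing, we obtain
\[\E\big[(N(t)-N(u))^4\big]\le K\ell\,(8K\ell+3\eps_n^2).\]
The case $u=0$ gives the last claim.

Now divide $[0,T]$ into $q$ intervals of length $\delta=T/q$. The modulus of continuity $w(N,\delta)$ is at most three times the largest deviation of $N$, within one of these intervals, from its value at the left endpoint. By Doob's $L^4$ inequality,
\[\limsup_n\E\big[w(N^{(n)}_i,\delta)^4\big]\le3^4\,(4/3)^4\,q\cdot8K^2\delta^2=2^{11}K^2T\delta.\]
Lemma \ref{moments} also gives $w(X^{(n)}_i-N^{(n)}_i,\delta)\le(\delta+\Delta t)\,O(1)$. Hence criterion \ref{A1} of the appendix applies.
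\end{proof}

The coordinates with large index are jointly small, uniformly in $n$.

\begin{lem}\label{tail}
With $K_m:=8M^2T+2(m+1)H^2T^2$ we have for all $n$ and $J$,
\[\sum_{i\in\I_m,\,i>J}\E\Big[\sup_{t\le T}X^{(n)}_i(t)^2\Big]\le K_m\gamma_J.\]
\end{lem}

\begin{proof}
Doob's $L^2$ inequality for $N^{(n)}_i$ and the Cauchy--Schwarz inequality for $X^{(n)}_i-N^{(n)}_i$ give
\[\E\Big[\sup_{t\le T}X^{(n)}_i(t)^2\Big]\le\sum_{k\le T_n}\E\left[8\,\xi_{k,i}^2+2T_n(\E_{k-1}\xi_{k,i})^2\right].\]
We sum over $i\in\I_m$ with $i>J$. For these indices $F_i(\fl y)=0$ if $y\ge m+1$. Thus \eqref{F} and \eqref{Vmom} yield
\[\sum_i\xi_{k,i}^2\le M^2\gamma_J\Delta t,\qquad
\sum_i(\E_{k-1}\xi_{k,i})^2\le(H\Delta t)^2\int_0^{m+1}\sum_iF_i(\fl y)^2\,dy\le(m+1)(H\Delta t)^2\gamma_J.\]
The claim follows because $T_n\Delta t\le T$.
\end{proof}

\section{Convergence of the state process}\label{result}

The last assumption, which is Assumption 5.1 of \cite{HK}, concerns the initial states.

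\begin{ass}\label{initial}
There is $S_0=(B_0,V_0)\in E_{loc}$ with $\Pi_lS^{(n)}_0\to\Pi_lS_0$ in $E$ for every $l\in\N$.
\end{ass}

\begin{df}
Let $S=(B,V)=\Pi_mS$ be a continuous adapted $E$-valued process and $\tau$ a stopping time on some filtered probability space. The triple $(S,\tau,m)$ is a \emph{local solution} if there are independent Brownian motions $Z,W^1,W^2,\dots$ for this filtration such that almost surely, for all $t\in[0,T]$,
\begin{equation}\label{SDE}
\begin{split}
B(t\wedge\tau)&=B_0+\int_0^{t\wedge\tau}p(S(u))\,du+\int_0^{t\wedge\tau}r(S(u))\,dZ(u),\\
V(t\wedge\tau)&=V_0+\int_0^{t\wedge\tau}\mu(S(u))\,du+\sum_{i\in\I_m}f_i\sum_{j=1}^i\int_0^{t\wedge\tau}d_{ij}(S(u))\,dW^j(u)\quad\text{in }L^2([0,m]).
\end{split}
\end{equation}
\end{df}

We have $\sum_{i\in\I_m}\sum_jd_{ij}(s)^2=\sum_{i\in\I_m}a_{ii}(s)\le m\|g(s)\|_{L^1}$. So the series in \eqref{SDE} is the usual integral of a Hilbert--Schmidt operator against the cylindrical Brownian motion $\sum_jW^jf_j$, written in coordinates.

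\subsection{Local relative compactness and identification of the limit}

We can now prove the main theorem of \cite{HK}.

\begin{thm}\label{main}
Let Assumptions \ref{prob}, \ref{scaling}, \ref{pr}, \ref{density}, \ref{gh} and \ref{initial} hold, and let $m\in\N$. Then the laws of $S^{(n),m}$, $n\in\N$, on $\D([0,T];E)$ are relatively compact. Every limit point is the law of a process $S^m=(B^m,V^m)$ for which $(S^m,\tau_m,m)$ is a local solution, where $\tau_m:=\inf\{t:B^m(t)\ge m\}\wedge T$.
\end{thm}

\begin{proof}
Both claims follow if every subsequence has a further subsequence converging in law to such a process. We fix a subsequence and do not relabel when passing to further ones.

\emph{Step 1: Convergence along a subsequence.} By Lemma \ref{tight} and \ref{A2} we may pass to a subsequence and to a common probability space on which
\[\big((X^{(n)}_i)_{i\in\N_0},\tau^{(n)}_m\big)\to\big((X_i)_{i\in\N_0},\theta\big)\quad\text{a.s. in }\D([0,T];\R)^{\N_0}\times[0,T].\]
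Each $X_i$ is continuous, so $X^{(n)}_i\to X_i$ uniformly. The process $S^{(n),m}$ is a measurable function of the left-hand side, and by \eqref{Bmom} and \eqref{Vmom} so are $N^{(n)}_i$ and $Q^{(n)}_{ij}$. They are therefore defined on the new space, with unchanged joint law.

By Fatou's lemma the $X_i$ also satisfy the bound of Lemma \ref{tail}. Hence the series in
\[S^m:=\Big(B_0+X_0,\ V_0\1_{[0,m]}+\sum_{i\in\I_m}X_if_i\Big)\]
almost surely converges in $L^2$, uniformly in time, and $S^m$ is continuous. Splitting the following sum at $J$, we obtain
\[\limsup_n\E\Big[1\wedge\sup_{t\le T}\sum_{i\in\I_m}\big(X^{(n)}_i(t)-X_i(t)\big)^2\Big]\le4K_m\gamma_J\quad\text{for all }J.\]
Lemma \ref{dini} and Assumption \ref{initial} now give $\sup_t\|S^{(n),m}(t)-S^m(t)\|_E\to0$ in probability. Along a further subsequence this holds almost surely. In particular, $S^{(n),m}$ converges in law to $S^m$.

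By uniform convergence each $X_i$ is constant after $\theta$. If $\theta<T$, then $B^{(n)}(\tau^{(n)}_m)\ge m$ for large $n$, and so $B^m(\theta)\ge m$. In every case, therefore,
\begin{equation}\label{order}
\tau_m\le\theta.
\end{equation}

\emph{Step 2: The limiting martingales.} Let $u\in[0,T)\setminus\{\theta\}$ and $k:=\lfloor u/\Delta t\rfloor+1$. Then $\chi_k\to\1_{\{u<\theta\}}$ and $S^{(n),m}(t_{k-1})\to S^m(u)$. We write the sums in the definitions of $N^{(n)}_i$ and $Q^{(n)}_{ij}$ as integrals of step functions of $u$. Lemmata \ref{coeff} and \ref{moments} and bounded convergence show that almost surely, for all $t$ and all $i,j\in\N_0$,
\begin{equation}\label{N}
\begin{split}
N^{(n)}_i(t)&\to N_i(t):=X_i(t)-\int_0^{t\wedge\theta}\mu_i(S^m(u))\,du,\\
Q^{(n)}_{ij}(t)&\to Q_{ij}(t):=\int_0^{t\wedge\theta}a_{ij}(S^m(u))\,du.
\end{split}
\end{equation}
Let $Y^{(n)}$ be one of the martingales $N^{(n)}_i$ and $N^{(n)}_iN^{(n)}_j-Q^{(n)}_{ij}$, and let $Y$ be its limit. By Lemmata \ref{moments} and \ref{tight} the variables $Y^{(n)}(t)$ are bounded in $L^2(\p)$, so they converge in $L^1(\p)$.

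Let $u\le t$, and let $\Phi^{(n)}$ be a fixed bounded continuous function of finitely many of the variables $X^{(n)}_l(u')$ and $u'\wedge\tau^{(n)}_m$ with $u'\le u$. Then
\[\E\big[\Phi^{(n)}\big(Y^{(n)}(t)-Y^{(n)}(u)\big)\big]=0,\]
and this identity passes to the limit. By the monotone class theorem $Y$ is a martingale for the filtration
\[\G_t:=\sigma\big(X_l(u),\,u\wedge\theta:\ l\in\N_0,\ u\le t\big).\]
Thus the $N_i$ are continuous martingales with covariations $[N_i,N_j]=Q_{ij}$.

\emph{Step 3: The Brownian motions.} On a product extension of the probability space take independent Brownian motions $\beta^j$, $j\in\N_0$, independent of $\G_T$. Let $(\F_t)$ be the usual augmentation of the filtration generated by $(\G_t)$ and the $\beta^j$. The $N_i$ remain martingales with the same covariations, and $[N_i,\beta^j]=0$. The hitting time $\tau_m$ is a stopping time, and so is $\theta$, since $\{\theta<t\}=\{t\wedge\theta<t\}\in\G_t$.

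Put $\kappa(u):=\1_{\{u\le\theta,\ r(S^m(u))>0\}}$. With the convention $0/0=0$ define
\begin{align*}
Z(t)&:=\int_0^t\frac{\kappa(u)}{r(S^m(u))}\,dN_0(u)+\int_0^t(1-\kappa(u))\,d\beta^0(u),\\
W^j(t)&:=\sum_{l=1}^j\int_0^t\alpha_{jl}(S^m(u))\,dN_l(u)+\beta^j(t)-\beta^j(t\wedge\theta),\qquad j\in\N.
\end{align*}
The integrals exist because $\int_0^T\kappa\,r(S^m)^{-2}\,dQ_{00}\le T$ and because $\alpha_{jl}(S^m)$ is continuous and adapted. By \eqref{inverse}, \eqref{N} and $a_{0l}=0$ for $l\ge1$,
\[[Z,Z](t)=t,\qquad[Z,W^j](t)=0,\qquad[W^i,W^j](t)=\delta_{ij}t.\]
L\'evy's theorem \ref{A3} shows that $Z,W^1,W^2,\dots$ are independent $(\F_t)$-Brownian motions.

On $[0,\theta]$ we have $(1-\kappa)\,r(S^m)=0$. In particular, $\int(1-\kappa)\,dN_0$ has zero quadratic variation and vanishes. Together with $d\,\alpha=\mathrm{Id}$ this gives, for $t\le\theta$,
\begin{equation}\label{rep}
N_0(t)=\int_0^tr(S^m(u))\,dZ(u),\qquad N_i(t)=\sum_{j=1}^i\int_0^td_{ij}(S^m(u))\,dW^j(u)\quad(i\in\N).
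\end{equation}
The first identity and \eqref{N} yield the price equation up to $\theta$. Also by \eqref{N}, for $t\le\theta$ the numbers $N_i(t)$, $i\in\I_m$, are the basis coefficients of
\[V^m(t)-V_0-\int_0^t\mu(S^m(u))\,du\in L^2([0,m]).\]
So $\sum_{i\in\I_m}N_i(t)f_i$ converges to this function, and the second identity yields the volume equation up to $\theta$. By \eqref{order}, the system \eqref{SDE} holds with $S=S^m$ and $\tau=\tau_m$.
\end{proof}

\begin{rem}
The hypotheses of Theorem \ref{main} follow from those of \cite[Theorem 5.3]{HK} and are weaker in three respects. The auxiliary random signs of \cite[Assumption 3.9]{HK} are not needed. The condition $\inf_sg(s;y)>0$ is replaced by $g>0$. Finally, we have not used the requirement in \cite[Assumption 2.1]{HK} that, for some $\eta>0$,
\begin{equation}\label{eta}
r^{(n)}(s)+\big(p^{(n)}(s)\big)^+>\eta\quad\text{for all } n \text{ and } s.
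\end{equation}
\end{rem}

\subsection{Local weak convergence}

Theorem \ref{main} describes a limit point up to the time $\tau_m$. Under \eqref{eta} the limit point is constant after that time, so uniqueness for the SDE implies convergence of the whole sequence.

\begin{cor}
Suppose that \eqref{eta} holds in addition to the assumptions of Theorem \ref{main}. Then every limit point satisfies $S^m=S^m(\cdot\wedge\tau_m)$. If all local solutions $(S^m,\tau_m,m)$ with this property have the same law, then $S^{(n),m}$ converges weakly to that law.
\end{cor}

\begin{proof}
It is enough to show that $\theta=\tau_m$ almost surely in the preceding proof. We use the exponential barrier familiar from the maximum principle. On $\{0\le b\le m\}$ the functions $p$ and $r$ are bounded, and $r\ge\eta$ wherever $p\le0$. Hence there is $\lambda>0$ such that $p+\lambda r^2/2>0$ on this set.

On the event $\{\tau_m<\theta\}$ we have $0\le B^m\le m$ on $[0,\theta]$ and $B^m(\tau_m)=m$. The price equation holds up to $\theta$, so It\^o's formula gives
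\[0\ge\E\left[e^{\lambda B^m(\theta)}-e^{\lambda B^m(\tau_m)}\right]=\E\int_{\tau_m}^\theta\lambda e^{\lambda B^m(u)}\Big(p+\frac\lambda2r^2\Big)(S^m(u))\,du.\]
The integrand is strictly positive, and thus $\theta=\tau_m$ almost surely.
\end{proof}

\appendix

\section{Classical results used in the proof}

Besides Doob's inequalities and It\^o calculus for real continuous martingales, we use the following three results. Here $w(x,\delta):=\sup_{|t-u|\le\delta}|x(t)-x(u)|$.

\begin{enumerate}[label=(A\arabic*),leftmargin=30pt]
\item\label{A1} \emph{Tightness} \cite[Theorem 15.5]{Billingsley}. Let $X^{(n)}$ be real c\`adl\`ag processes on $[0,T]$ that start at zero. Suppose that $\lim_{\delta\to0}\limsup_n\p(w(X^{(n)},\delta)\ge\eps)=0$ for all $\eps>0$. Then the sequence is tight in $\D([0,T];\R)$, and every limit point has continuous paths.

\item\label{A2} \emph{The theorems of Prohorov and Skorokhod} \cite[Chapter 3, Theorems 1.8 and 2.2, Proposition 2.4]{EK}. Consider a sequence of random elements of a countable product of Polish spaces, each of whose component sequences is tight. Then some subsequence converges in law. There are copies of its terms, defined on one probability space, that converge almost surely.

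\item\label{A3} \emph{L\'evy's theorem} \cite[Theorem 3.3.16]{KS}. Let $Y^1,\dots,Y^l$ be continuous local martingales that start at zero and satisfy $[Y^i,Y^j](t)=\delta_{ij}t$. Then $(Y^1,\dots,Y^l)$ is a standard $l$-dimensional Brownian motion for the underlying filtration.
\end{enumerate}

\end{document}
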